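# A short elementary proof of Poonen's theorem on the random Mordell–Weil sieve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poonen proved, under a smoothness hypothesis on the orders $\#J(\mathbb F_v)$, that a random model of the Mordell–Weil sieve succeeds with probability 1 for every curve of genus at least 2 embedded in its Jacobian $J$ over a number field. We give a half-page proof that uses neither the prime number theorem nor the density of split primes. We then remove the Weil bounds as well. The only deep input that remains is the finite generation of $J(k)$.

## 1. The theorem

Let $k$ be a number field of degree $d$. Let $C$ be a smooth, projective, geometrically integral curve over $k$ of genus $g\ge2$, embedded in its Jacobian $J$ by a Galois-invariant divisor class of degree 1. Let $S_C\subseteq S_J$ be the sets of finite primes of good reduction for $C$ and $J$. Each omits only finitely many primes. At primes of good reduction, write
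$$q_v=\#\mathbb F_v,\qquad m_v=\#C(\mathbb F_v),\qquad n_v=\#J(\mathbb F_v).$$

An integer is *$y$-smooth* if all its prime factors are at most $y$. Poonen's hypothesis on $J$ [P, Conjecture 7.1] is the following.

**Hypothesis (H).** For every $u\in(0,1)$,
$$\limsup_{B\to\infty}\frac{\#\{v\in S_J: q_v\le B,\ n_v\text{ is }B^u\text{-smooth}\}}{\#\{v\in S_J:q_v\le B\}}>0.$$

His main result is this.

**Theorem** (Poonen [P, Theorem 7.2]). *Assume (H). For each $v\in S_C$, let $X_v$ be a uniformly random subset of $J(\mathbb F_v)$ of size $m_v$, the choices for different $v$ being independent. Then with probability 1 there is a finite set $S\subseteq S_C$ such that the image of $J(k)$ in $\prod_{v\in S}J(\mathbb F_v)$ does not meet $\prod_{v\in S}X_v$.*

### Previous work

The sieve is due to Scharaschkin. The theorem is Poonen's main evidence that it always detects the absence of rational points.

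Poonen's proof applies a union bound to the set $S$ of primes with $q_v\le B^2$ and $n_v$ $B$-smooth. It has four estimates:

1. The Weil bounds and the prime number theorem bound the least common multiple of the $n_v$.
2. The Weil bounds express the probability that a given point survives in terms of $\sum_{v\in S}\log q_v$.
3. The positive density of rational primes that split completely in $k$ bounds $\#S$ from below.
4. The asymptotic formula for the $n$-th prime converts this into a lower bound for $\sum_{v\in S}\log q_v$.

Bruin and Stoll [BS, §3.1] use the expected number of survivors in this model to guide computations. Creutz, Viray and Voloch [CVV, §5] extend the theorem to the part of $J(\mathbb F_v)$ of order prime to a fixed integer. I know of no simpler proof than Poonen's in the literature.

### What is new

The statement, and the idea of a union bound over primes with smooth $n_v$, are Poonen's. The contribution here is a proof of the same statement that needs none of the four estimates.

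It is enough for each prime to reduce the chance of survival by the constant factor $3/4$. Primes can then be counted without weights, which removes steps 2 and 4. Taking $u$ small leaves enough room to replace step 1 by the divisibility $n_v\mid (t!)^t$, and step 3 by Chebyshev's binomial coefficient bound over $\mathbb Q$.

Section 2 is the complete proof. It quotes the Weil bounds once, for two crude inequalities. Section 3 removes that quotation by comparing $C$ with one of its translates, which suffices because only a constant factor is needed.

## 2. The proof

By the Mordell–Weil theorem, $J(k)$ is generated by finitely many elements, say $r$. There is a constant $e$ such that, for all but finitely many $v\in S_C$,
$$n_v\le q_v^{\,e}\qquad\text{and}\qquad m_v\le\tfrac34\,n_v. \tag{1}$$
Since $g\ge2$, this is immediate from the Weil bounds $m_v\le q_v+1+2g\sqrt{q_v}$ and $(\sqrt{q_v}-1)^{2g}\le n_v\le(\sqrt{q_v}+1)^{2g}$.

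For a finite set $S\subseteq S_C$, let $I_S$ be the image of $J(k)$ in $\prod_{v\in S}J(\mathbb F_v)$. Say that $S$ *fails* if $I_S$ meets $\prod_{v\in S}X_v$. It suffices to find sets $S$ whose probability of failure is arbitrarily small. A given element of $I_S$ lies in $\prod_{v\in S} X_v$ with probability $\prod_{v\in S} m_v/n_v$, so
$$\Pr(S\text{ fails})\le \#I_S\prod_{v\in S}\frac{m_v}{n_v}. \tag{2}$$

Apply (H) with $u=1/(4d)$. There are $c>0$ and arbitrarily large $B$ for which the ratio in (H) is at least $c$. Take such a $B$, sufficiently large, and put $t=\lfloor B^u\rfloor$. Let $S$ be the set of $v\in S_C$ satisfying (1) for which $q_v\le B$ and $n_v$ is $t$-smooth.

**The set $S$ is large.** Every rational prime $p\le t^4$ lies below a prime of $k$ of norm at most $p^d\le B$. Hence
$$\#S\ge c\,\pi(t^4)-O(1)\ge t^3,$$
where $\pi$ counts rational primes. The last step uses only Chebyshev's inequality $2^n\le\binom{2n}{n}\le(2n)^{\pi(2n)}$, which holds because every prime power dividing $\binom{2n}{n}$ is at most $2n$.

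**The group $I_S$ is small.** For $v\in S$ we have $n_v\le B^e<(t+1)^{4de}\le 2^t$. So each prime factor of $n_v$ is at most $t$ and occurs at most $t$ times. Therefore $n_v$ divides $(t!)^t$. The abelian group $I_S$ thus has $r$ generators and is killed by $(t!)^t\le t^{t^2}$, which gives $\#I_S\le t^{rt^2}$.

By (1) and (2),
$$\Pr(S\text{ fails})\le t^{rt^2}\left(\tfrac34\right)^{t^3}=\left(t^r\left(\tfrac34\right)^t\right)^{t^2}.$$
This tends to $0$ as $t\to\infty$. ∎

## 3. Removing the Weil bounds

The following lemma rests on the classical fact that a curve of genus at least 2 meets a nontrivial translate of itself in its Jacobian in at most two points. This is closely related to the Sidon property of curves studied in [FK] and [FFK], and the divisor argument is the same.

**Lemma.** *If $v\in S_C$ and $n_v\ge4$, then $m_v\le\frac34n_v$.*

*Proof.* Fix a nonzero $a\in J(\mathbb F_v)$. We show that $[P-Q]=a$ has at most two solutions with $P,Q\in C(\mathbb F_v)$. Distinct points are never linearly equivalent, so either entry of a solution determines the other.

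Let $(P,Q)$ be one solution and $(P',Q')$ any other. Then $P+Q'\sim P'+Q$. These two divisors are distinct, because $P\ne P'$ and $P\ne Q$. A curve of genus at least 2 has at most one divisor class $D$ of degree 2 that contains two distinct effective divisors, namely the hyperelliptic class [Ha, Proposition IV.5.3]. Hence $[Q']=D-[P]$. So $(P,Q)$ determines $(P',Q')$, as claimed.

Thus $C(\mathbb F_v)$ and $C(\mathbb F_v)+a$ share at most two points. Counting their union gives $2m_v-2\le n_v$, so $m_v\le\frac12n_v+1\le\frac34n_v$. ∎

**If $J(k)$ is infinite,** we obtain (1) directly. An embedding $J\subseteq\mathbb P^{e-1}_k$ reduces to an embedding at all but finitely many $v$, which gives $n_v\le q_v^e$. Four distinct points of $J(k)$ remain distinct modulo all but finitely many $v$, so the lemma gives $m_v\le\frac34n_v$. Section 2 now applies unchanged.

**If $J(k)$ is finite,** then $\#I_S\le\#J(k)$ for every $S$. By (2) and the lemma, it suffices to find infinitely many $v$ with $n_v\ge4$.

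Choose four distinct points of $J$ over a finite extension $K/k$. They remain distinct modulo all but finitely many primes $w$ of $K$. So it suffices that infinitely many $w$ have prime residue field, since then $\mathbb F_w=\mathbb F_v$ for the prime $v$ below $w$.

This last fact is standard and elementary. Write $K=\mathbb Q(\theta)$, with $\theta$ integral and with minimal polynomial $f$. By Euclid's argument, $f$ has a root modulo infinitely many primes $p$. If $p\nmid[\mathcal O_K:\mathbb Z[\theta]]$, such a root gives a surjective ring homomorphism $\mathcal O_K\to\mathbb F_p$. ∎

## 4. The choice of $u$ loses nothing

The theorem assumes (H) for all $u$. Poonen uses $u=1/2$, while we chose $u=1/(4d)$ to keep the count of primes elementary. The same argument works for any single $u$, and it does not need positive density. This section is not needed for the theorem.

**Proposition.** *Fix $u\in(0,1)$, and let $\sigma(B)$ be the numerator in (H). The conclusion of the theorem holds if*
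$$\limsup_{B\to\infty}\frac{\sigma(B)}{B^u(\log B)^2}=\infty .$$

*Proof.* Define $t$ and $S$ as in Section 2, with this $u$. Then $\#S=\sigma(B)-O(1)$. For $v\in S$, the integer $n_v$ is $t$-smooth and at most $B^e$, so it divides $(t!)^{\lfloor e\log_2B\rfloor}$. Hence $\log\#I_S=O(B^u(\log B)^2)$, and (2) gives
$$\Pr(S\text{ fails})\le\exp\Big(O\big(B^u(\log B)^2\big)-\sigma(B)\log\tfrac43\Big).$$
By assumption, the right side takes arbitrarily small values. ∎

By Landau's prime ideal theorem, the denominator in (H) is asymptotic to $B/\log B$. So the inequality in (H) for any one $u\in(0,1)$, in particular for $u=1/2$, implies the hypothesis of the proposition.
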